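\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{palatino}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof of the Limits of Price Discrimination\\ Under Privacy Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a producer who prices each segment of a market after seeing it through a privacy mechanism, which with some probability replaces the segment by noise. Fallah, Jordan, Makhdoumi, and Malekian showed that the attainable pairs of consumer and producer utilities form a convex polygon. This polygon is the image of an explicit polytope of $K\times K$ matrices, where $K$ is the number of consumer values. We give a shorter, self-contained proof. We encode a priced segment as a matrix with a single nonzero row. Averaging these matrices over a segmentation gives a point of the polytope, and the rows of any point of the polytope give back a segmentation. This removes the splitting and merging of segments on which the original proof rests. The triangle obtained for two values, which originally had its own analysis, follows from one linear substitution.
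\end{abstract}

\section{Introduction}
A seller who can tell groups of consumers apart can charge them different prices, and the effect on welfare depends on how the groups are drawn. \citet{bbm} determined every possible effect: as the segmentation varies, the pair of consumer and producer utilities fills a triangle.

Privacy protection limits what the seller learns about each group. \citet{fjmm} model this by masking each segment with probability $\beta$, in which case the producer is shown a uniformly random market. They ask:
\begin{quote}
\textit{Which pairs of consumer and producer utilities can segmentation deliver when the producer sees the segments only through this mask?}
\end{quote}
Their main theorem states that the answer is a convex polygon, obtained by projecting a polytope in $\mathbb{R}^{K^2}$ to the plane and then scaling and shifting it. Their proof first reduces the class of segmentations. It separates the masked from the unmasked utilities, splits each randomly priced segment into replicas, and merges the replicas that share a price. It then changes coordinates on the reduced class to make the problem linear. The case $K=2$ is treated by a separate and longer argument.

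Our contribution is a simpler proof of the same results. First, for general $K$, we show that no reduction is needed if one passes to linear coordinates at the outset. To a market offered the $i$-th price, we attach the matrix whose $i$-th row is the market's demand curve and whose other rows are zero. In these coordinates, optimality of the price is a system of homogeneous linear inequalities, and the two utilities are linear functions. Both facts survive averaging, so \emph{every} segmentation maps directly into the polytope. For the converse, we write a matrix as the sum of its rows. The complete proof takes less than a page and invokes no earlier result.

Second, for $K=2$, we show that the two optimality constraints are parallel. Only one of them matters, and the triangle can be read off from it.

The original proof is also elementary, so the gain lies in the steps that are removed. We list them in Section~\ref{sec:compare}.

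\subsection{Related work}
The closest work is \citet{fjmm}, whose proof is the only earlier one that we know. The model, the two theorems below, the polytope, and the reading of its rows as weighted demand curves are all theirs. We follow the numbering of their June 2024 version. Merging segments by price appears earlier in the direct segmentations of \citet[Proposition~2]{bbm}. \citet[Section~2]{cdhw} obtain a linear program for a partially informed intermediary in the same order as \citet{fjmm}: they first merge to one market per price and then multiply each market by its weight. \citet{kuwahara} points out that merged markets may coincide, in which case a deterministic pricing rule cannot implement them. Our converse allows for this. \citet{dltz} describe the utility set as a projected polytope in a different model, in which the seller has a private cost.

Our proof also draws on two standard ideas. That optimality conditions can be averaged into linear \emph{obedience} constraints is the core of the revelation principle \citep{myerson,kg,bm}. Giving each of several polyhedra its own homogenized block of variables is the device of \citet{balas} for describing the convex hull of their union. We claim neither idea, and we carry out the instances that we need in full.

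Section~\ref{sec:model} sets up the model. Section~\ref{sec:two} states the result for two values, and Section~\ref{sec:general} states and proves the general theorem. Section~\ref{sec:conclusion} concludes, and the Appendix derives the two-value result from the general one.

\section{Model}\label{sec:model}
We use the model of \citet{fjmm}. A producer with zero cost faces a unit mass of consumers with values in $\mathcal{V}=\{v_1,\dots,v_K\}$, where $K\ge2$ and $0<v_1<\dots<v_K$. A consumer buys when the price does not exceed their value. We write $[K]=\{1,\dots,K\}$.

\paragraph{Markets:} The set of markets is the simplex $\X=\Delta(\mathcal{V})$, and the aggregated market $x^*\in\X$ is fixed. The \emph{demand curve} of a market $x$ is the vector $D(x)$ with entries
\[
D_j(x):=\sum_{k\ge j}x(v_k),\qquad j\in[K].
\]
The map $D$ is linear and injective, and $1=D_1(x)\ge\dots\ge D_K(x)\ge0$.

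\paragraph{Segmentation:} A segmentation is a finitely supported distribution $\sigma$ on $\X$ such that $\sum_x\sigma(x)\,x=x^*$.

\paragraph{Privacy mechanism:} Fix $\beta\in[0,1)$; Section~\ref{sec:scope} covers $\beta=1$. When a segment's market is $x$, the producer observes $\hat x=\mathcal{M}_\beta(x)$. This equals $x$ with probability $1-\beta$, and is otherwise drawn from the uniform distribution $\mathbb{P}$ on $\X$.

\paragraph{Utility functions:} Charging $v_i$ in market $x$ gives the consumers and the producer the pair of utilities
\[
u_i(x):=\Big(\sum_{k\ge i}(v_k-v_i)\,x(v_k),\ \ v_iD_i(x)\Big).
\]

\paragraph{Producer's belief update:} The producer does not know $x^*$ and has the prior $\mathbb{P}$ on each segment. After observing $\hat x$, the producer's posterior is $(1-\beta)\delta_{\hat x}+\beta\,\mathbb{P}$, where $\delta_{\hat x}$ is the point mass at $\hat x$.

\paragraph{Optimal pricing rules:} Let $R_j(\hat x)$ be the expected revenue from price $v_j$ under this posterior. Prices outside $\mathcal{V}$ are never optimal, and $v_i$ is optimal on the set
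\[
\X_i^\beta:=\{\hat x\in\X \mid R_i(\hat x)\ge R_j(\hat x)\text{ for all }j\in[K]\}.
\]
A pricing rule is a measurable map $\phi:\X\to\Delta(\mathcal{V})$, and $\phi_i(\hat x)$ denotes the probability of charging $v_i$ after observing $\hat x$. The rule is \emph{optimal} if $\phi_i(\hat x)>0$ implies $\hat x\in\X_i^\beta$.

\paragraph{The goal:} Utilities are evaluated at the true market, so a segmentation and a pricing rule yield
\[
U(\sigma,\phi):=\sum_x\sigma(x)\sum_{i}\mathbb{E}\big[\phi_i(\mathcal{M}_\beta(x))\big]\,u_i(x).
\]
We wish to describe the set $\cS:=\{U(\sigma,\phi)\mid \sigma\text{ is a segmentation and }\phi\text{ is optimal}\}$.

\section{The utility set under privacy: the case of $K=2$}\label{sec:two}
With two values the answer has a closed form. Put
\[
\alpha^*:=x^*(v_2),\qquad \eta:=\frac{v_1}{v_2},\qquad t^*:=\frac{\eta-\beta/2}{1-\beta}.
\]
We write $(a)_+=\max\{a,0\}$ and read $0/0$ as $0$.

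\begin{theorem}[\citealp{fjmm}, Theorem 1]\label{thm:two}
Suppose $K=2$ and $\beta\le\min\{2\eta,2(1-\eta)\}$. Then $\cS$ is the possibly degenerate triangle with vertices $\beta\bm c+(1-\beta)A'$, $\beta\bm c+(1-\beta)B'$, and $\beta\bm c+(1-\beta)C'$, where
\begin{align*}
\bm c&=\big(t^*\alpha^*(v_2-v_1),\ \ t^*v_1+(1-t^*)\alpha^*v_2\big),\\
A'&=\Big(0,\ \ \alpha^*v_2+v_1\frac{(t^*-\alpha^*)_+}{t^*}\Big),\\
B'&=\big(0,\ \ \alpha^*v_2+(1-\alpha^*)v_1\big),\\
C'&=\Big((v_2-v_1)\Big(\alpha^*-\frac{(\alpha^*-t^*)_+}{1-t^*}\Big),\ \ v_1+(v_2-v_1)\frac{(\alpha^*-t^*)_+}{1-t^*}\Big).
\end{align*}
\end{theorem}

To see why a triangle appears, suppose that no segment happens to be masked. Utilities then depend only on two masses of mispriced consumers: the mass $\ell$ of low-value consumers offered $v_2$, and the mass $h$ of high-value consumers offered $v_1$. Optimality of the low price and optimality of the high price both bound the same quantity:
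\[
t^*\ell+(1-t^*)h\le\min\{t^*(1-\alpha^*),\,(1-t^*)\alpha^*\}.
\]
This single inequality cuts a corner off the quadrant $\ell,h\ge0$. The Appendix gives the proof.

\section{The utility set under privacy: the general case}\label{sec:general}
Let $\cP$ be the set of real $K\times K$ matrices $z$ such that, for all $i,j\in[K]$,
\begin{subequations}\label{eq:P}
\begin{gather}
z(i,1)\ge\dots\ge z(i,K)\ge0,\label{eq:a}\\
v_iz(i,i)-v_jz(i,j)\ge\frac{\beta}{K(1-\beta)}\,z(i,1)\big((K+1-j)v_j-(K+1-i)v_i\big),\label{eq:b}\\
\sum_{k=1}^K z(k,j)=D_j(x^*).\label{eq:c}
\end{gather}
\end{subequations}
Define a linear map $L$ and a vector $\bm c$ by
\[
L(z):=\Big(\sum_{i<j}(v_j-v_{j-1})\,z(i,j),\ \ \sum_i v_i\,z(i,i)\Big),
\qquad
\bm c:=\sum_i\mathbb{P}(\X_i^\beta)\,u_i(x^*).
\]
\citet{fjmm} state their result in two parts, Proposition~4 and Theorem~2, which are linked by the set\footnote{They require $x_i\in\X_i^\beta$ for every $i$. This gives the same set when all the sets $\X_i^\beta$ are nonempty. When one is empty, the corresponding price must be left out, as we do here.}
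\[
\cS':=\Big\{\sum_i\gamma_i\,u_i(x_i)\ \Big|\ \gamma\in\Delta([K]),\ \sum_i\gamma_ix_i=x^*,\ x_i\in\X_i^\beta\text{ whenever }\gamma_i>0\Big\}.
\]
The following statement contains both parts.

\begin{theorem}[\citealp{fjmm}]\label{thm:main}
For all $K$, $x^*$, and $\beta\in[0,1)$,
\[
\cS=\beta\bm c+(1-\beta)L(\cP)\qquad\text{and}\qquad\cS'=L(\cP).
\]
In particular, $\cS$ is a possibly degenerate convex polygon. Each of its points is attained by an explicit segmentation with at most $K$ markets.
\end{theorem}

\begin{proof}
\emph{One priced market.} Let $Z(i,x)$ be the matrix whose $i$-th row is $D(x)$ and whose other rows are zero. It satisfies \eqref{eq:a}. By symmetry each coordinate of a uniformly random market has mean $1/K$, so
\begin{equation}\label{eq:R}
R_j(x)=v_j\Big((1-\beta)D_j(x)+\beta\,\frac{K+1-j}{K}\Big).
\end{equation}
As $D_1(x)=1$, condition \eqref{eq:b} for the nonzero row of $Z(i,x)$ is a rearrangement of $R_i(x)\ge R_j(x)$. Also, since $v_k-v_i=\sum_{i<j\le k}(v_j-v_{j-1})$, the consumer utility at price $v_i$ is the area $\sum_{j>i}(v_j-v_{j-1})D_j(x)$ under the demand curve. Thus
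\begin{equation}\label{eq:key}
Z(i,x)\text{ satisfies \eqref{eq:b}}\iff x\in\X_i^\beta,
\qquad\text{and}\qquad L(Z(i,x))=u_i(x).
\end{equation}

\emph{Averaging.} Given a segmentation $\sigma$ and an optimal rule $\phi$, put
\[
z_{\sigma,\phi}:=\sum_{x,i}\sigma(x)\,\phi_i(x)\,Z(i,x).
\]
The homogeneous linear inequalities \eqref{eq:a} and \eqref{eq:b} hold for each term, and so for the sum. The column sums are $\sum_x\sigma(x)D(x)=D(x^*)$. Hence $z_{\sigma,\phi}\in\cP$.

For $i<j$, the affine function $R_i-R_j$ is not constant on $\X$: its values at the point masses on $v_i$ and $v_j$ differ by $(1-\beta)v_j$. Ties therefore have $\mathbb{P}$-probability zero, and a masked segment is charged $v_i$ with probability $\mathbb{P}(\X_i^\beta)$. By \eqref{eq:key} and the linearity of $u_i$ and $L$,
\[
U(\sigma,\phi)=\sum_{x,i}\sigma(x)\Big(\beta\,\mathbb{P}(\X_i^\beta)+(1-\beta)\phi_i(x)\Big)u_i(x)=\beta\bm c+(1-\beta)L(z_{\sigma,\phi}).
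\]

\emph{Reading the rows.} It remains to show that every $z\in\cP$ is some $z_{\sigma,\phi}$. Put $\gamma_i:=z(i,1)$ and $z(i,K+1):=0$. By \eqref{eq:a}, row $i$ is zero if $\gamma_i=0$. Otherwise it equals $\gamma_iD(x_i)$ for the market $x_i(v_j):=(z(i,j)-z(i,j+1))/\gamma_i$. Summing only over $i$ with $\gamma_i>0$, we have
\begin{equation}\label{eq:rows}
z=\sum_i\gamma_i\,Z(i,x_i).
\end{equation}
Condition \eqref{eq:b} gives $x_i\in\X_i^\beta$ by \eqref{eq:key}, and \eqref{eq:c} gives $\sum_i\gamma_i=1$ and $\sum_i\gamma_ix_i=x^*$. Draw $i$ with probability $\gamma_i$. Let $\sigma$ be the law of $x_i$, and let $\phi(x)$ be the law of $v_i$ given $x_i=x$. Off the support of $\sigma$, let $\phi$ charge the lowest optimal price. Then $\sigma$ is a segmentation with at most $K$ markets, $\phi$ is optimal, and $z_{\sigma,\phi}=z$ by \eqref{eq:rows}.

This proves the formula for $\cS$. The set $\cP$ is nonempty and its matrices have entries in $[0,1]$, so it is a polytope and $\cS$ is a polygon. Finally, every $z\in\cP$ has the form \eqref{eq:rows} with $(\gamma_i,x_i)_i$ as in the definition of $\cS'$, and every matrix of that form lies in $\cP$ by the averaging argument. Applying $L$ gives $\cS'=L(\cP)$.
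\end{proof}

The entry $z_{\sigma,\phi}(i,j)$ is the mass of consumers who have value at least $v_j$ and would be offered $v_i$ if no segment were masked. The rule constructed in the last step randomizes only when two rows describe the same market. The next example, taken from \citet[Example~1]{kuwahara} with $\beta$ now arbitrary, shows that this randomization can be necessary.

\begin{example}
Let $\mathcal{V}=\{1,2\}$ and $x^*=(1/2,1/2)$. By \eqref{eq:R}, the low price is optimal when $x(v_2)\le1/2$ and the high price is optimal when $x(v_2)\ge1/2$. The matrix $z$ with both rows equal to $(1/2,1/4)$ lies in $\cP$, and our construction returns the unsegmented market with a fair coin choosing the price. Conversely, suppose $z_{\sigma,\phi}=z$. The segments that receive either price lie on one side of $1/2$ and have average share exactly $1/2$ of high values. So every segment equals $x^*$, and $\phi$ must randomize there.
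\end{example}

\subsection{Which steps are no longer needed?}\label{sec:compare}
Both proofs compute the posterior revenue \eqref{eq:R}, use that ties have probability zero, and relate a row of $z$ to a weighted demand curve. They differ as follows.

\paragraph{No splitting or merging.} The original proof of Proposition~4 passes from $\cS$ to an auxiliary set of unmasked utilities, then to segmentations with replicated markets, and then to the merged segmentations that define $\cS'$. The last passage requires a price to remain optimal after merging. In our proof a random price is just a coefficient in $z_{\sigma,\phi}$. What remains of merging is the fact that solutions of homogeneous linear inequalities can be added. The set $\cS'$ is not used to determine $\cS$ and is identified afterwards.

\paragraph{No computation on aggregated segments.} The original proof of Theorem~2 takes the merged markets to tail coordinates, rescales them, and rearranges a double sum to recover the consumer utility. We check \eqref{eq:key} on a single market, and linearity does the rest.

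\paragraph{No separate theory for two values.} The original proof of Theorem~1 uses Proposition~3 and four lemmas in the appendix. These include a second merging argument and two nonlinear changes of variables, one for $\alpha^*\ge t^*$ and one for $\alpha^*\le t^*$. We make one linear substitution in \eqref{eq:P}, which covers both cases.

\subsection{Scope of the argument}\label{sec:scope}
Finite support plays no role in the averaging step, where the sum over $x$ may be replaced by an integral. Allowing arbitrary distributions of segments with mean $x^*$ therefore leaves $\cS$ unchanged. The uniform distribution enters only through its mean and the fact that it gives hyperplanes probability zero. If the prior and the noise are both replaced by one distribution $\pi$ with a density, the same proof applies with $\mathbb{P}$ replaced by $\pi$ and $(K+1-j)/K$ replaced by $\mathbb{E}_\pi[D_j]$.

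At $\beta=1$ the polytope is undefined, but $\cS$ is immediate. The observation is independent of the segment, and by \eqref{eq:R} the optimal prices are always the $v_i$ that maximize $(K+1-i)v_i$. Hence $\cS$ is the convex hull of the corresponding points $u_i(x^*)$.

\section{Conclusion}\label{sec:conclusion}
We have reproved the characterization of \citet{fjmm} by mapping segmentations directly onto their polytope. The argument works because the producer's posterior revenue is affine in the observed market, and because the masked observation does not depend on the true one. Mechanisms that add noise to the true market generally lack both properties, and describing their utility sets would need a different argument.

\appendix
\section{Deferred Proofs}
\subsection{Proof of Theorem~\ref{thm:two}}
Write $t=t^*$ and $\alpha=\alpha^*$. The hypothesis on $\beta$ says that $0\le t\le1$. By \eqref{eq:R},
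\[
R_2(x)-R_1(x)=(1-\beta)\,v_2\,\big(x(v_2)-t\big).
\]
Hence $\mathbb{P}(\X_1^\beta)=t$ and $\mathbb{P}(\X_2^\beta)=1-t$, which gives the stated $\bm c$. By Theorem~\ref{thm:main}, it suffices to show that $L(\cP)$ is the triangle $A'B'C'$.

The solutions of \eqref{eq:c} are the matrices
\[
z=\begin{pmatrix}1-\alpha+h-\ell&h\\ \alpha-h+\ell&\alpha-h\end{pmatrix},
\qquad\text{for which}\qquad
L(z)=B'+\big((v_2-v_1)h,\ -(v_2-v_1)h-v_1\ell\big).
\]
Condition \eqref{eq:a} says that $0\le\ell\le1-\alpha$ and $0\le h\le\alpha$. Condition \eqref{eq:b} says that $z(1,2)\le t\,z(1,1)$ and $z(2,2)\ge t\,z(2,1)$, that is,
\begin{equation}\label{eq:cut}
t\ell+(1-t)h\le\mu:=\min\{t(1-\alpha),\,(1-t)\alpha\}.
\end{equation}
We claim that the feasible pairs $(\ell,h)$ form the convex hull of $(\bar\ell,0)$, $(0,0)$, and $(0,\bar h)$, where
\[
\bar\ell:=1-\alpha-\frac{(t-\alpha)_+}{t},\qquad \bar h:=\alpha-\frac{(\alpha-t)_+}{1-t}.
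\]
If $0<t<1$, then $\bar\ell=\mu/t\le1-\alpha$ and $\bar h=\mu/(1-t)\le\alpha$. The upper bounds in \eqref{eq:a} are therefore redundant, and \eqref{eq:cut} cuts exactly this triangle from the nonnegative quadrant. If $t=0$, the feasible set is $[0,1-\alpha]\times\{0\}$, and if $t=1$, it is $\{0\}\times[0,\alpha]$. Both agree with the claim.

Substituting the three vertices into $L$ gives $A'$, $B'$, and $C'$, in that order. \qed

\end{document}
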